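\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{algorithm,algorithmic}
\usepackage[T1]{fontenc}
\usepackage{geometry}

\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\Inf}{Inf}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\pind}{p_{\mathrm{ind}}}
\newcommand{\Hit}{\textsc{Hitting}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}
\title[A Dichotomy for Subgraph Hitting Problems]{A Dichotomy for Approximating\\ Subgraph Hitting Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a graph $H$ on $k$ vertices, there is a trivial $k$-approximation algorithm for deleting a cheapest set of vertices that meets every copy of $H$. We determine for which $H$ this factor can be improved, and we do the same for every finite family of connected graphs. The answer is given by a number $p\geqslant 1/k$, computed by a linear program that depends only on the forbidden graphs. If $p>1/k$, there is a deterministic $(k-\eps)$-approximation algorithm. If $p=1/k$, every constant factor below $k$ is UGC-hard.

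The dividing line is not $2$-connectivity. For instance, when $H$ consists of two cycles sharing a vertex, the trivial factor is optimal exactly when the cycles have different lengths. We also prove the analogous dichotomy for induced copies in graphs that exclude a complete bipartite subgraph.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $\F$ is a finite family of connected graphs, each with at least two vertices, and $k$ is the largest order of a member of $\F$. A \emph{copy} in a graph $G$ is a subgraph, not necessarily induced, that is isomorphic to a member of $\F$. A set $X\subseteq V(G)$ is a \emph{hitting set} if it meets every copy. Given $G$ and costs $c:V(G)\to\mathbb{Q}_{\geqslant 0}$, the problem $\F$-\Hit{} asks for a hitting set of minimum cost, and we write $\OPT(G,c)$ for this cost. When only induced copies have to be met, we speak of \textsc{Induced} $\F$-\Hit{}. We abbreviate $\{H\}$ to $H$.

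Special cases include vertex cover, triangle transversal, path transversal, and deletion to bounded degree or to bounded component size. Cluster vertex deletion is \textsc{Induced} $P_3$-\Hit{}.

Each of these problems asks to hit sets of size at most $k$, and so has a $k$-approximation algorithm. For arbitrary $k$-uniform hypergraphs no smaller constant is possible under the Unique Games Conjecture (UGC)~\cite{KR}. The hypergraph of copies is far from arbitrary, however, and its structure can sometimes be exploited. Aprile, Drescher, Fiorini and Huynh~\cite{ADFH} obtained the optimal factor $2$ for cluster vertex deletion. They ended their paper with a question of V\'egh, who asked which classes of $3$-uniform hypergraphs admit a factor below $3$.

For the hypergraphs formed by the copies of a fixed graph $H$, of any order, the two ends of the spectrum are understood. Guruswami and Lee~\cite{GL} showed that $H$-\Hit{} is essentially as hard as the general problem when $H$ is $2$-connected. Stars~\cite{GL} and paths~\cite{Lee} admit $O(\log k)$-approximations. Br\"ustle, Elbaz, Hatami, Kocer and Ma~\cite{BEHKM} asked for which graphs $H$ the factor $k$ can be improved.

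\subsection{Our contribution}

We answer this question, for single graphs and for families. We call a task \emph{UGC-hard} if no randomized polynomial-time algorithm solves it, assuming the UGC and $\mathrm{NP}\not\subseteq\mathrm{BPP}$.

Let $H\in\F$ have vertex set $[k]=\{1,\dots,k\}$. An \emph{$H$-tree} is a graph built from one copy of $H$ by repeatedly adding a new copy of $H$ that shares exactly one vertex with the graph built so far. The copies used in this construction are the \emph{cells}. Each cell is recorded as the $k$-tuple of the vertices playing the roles of $1,\dots,k$. An $H$-tree may contain many copies besides its cells.

Let $\Sigma$ be a finite set of \emph{states} with a special state $\bot$, meaning ``deleted'', and let $\mu$ be a probability distribution on $\Sigma^k$. A labeling of the vertices of an $H$-tree by states is \emph{valid} if every cell receives a tuple from the support of $\mu$. We call $\mu$ a \emph{scheme} for $H$ if
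\begin{enumerate}[({S}1)]
\item the $k$ marginals of $\mu$ are equal, and
\item in every valid labeling of every $H$-tree, the vertices labeled $\bot$ form a hitting set.
\end{enumerate}
The \emph{density} of the scheme is the marginal probability of $\bot$. Let $p(\F)$ be the infimum of the densities of all schemes, over all $H\in\F$ of order $k$. Every cell contains a vertex labeled $\bot$, so $p(\F)\geqslant 1/k$.

\begin{theorem}\label{thm:main}
The number $p(\F)$ is rational and can be computed from $\F$ by linear programming.
\begin{enumerate}[(i)]
\item If $p(\F)>1/k$, then for some $\eps>0$, $\F$-\Hit{} has a deterministic polynomial-time $(k-\eps)$-approximation algorithm.
\item For every $\eps>0$, it is UGC-hard to approximate $\F$-\Hit{} within $1/p(\F)-\eps$, even with unit costs.
\end{enumerate}
\end{theorem}

Thus the trivial factor is optimal exactly when $p(\F)=1/k$. A single disconnected graph $H$ always admits the factor $k-1$ (Proposition~\ref{prop:disc}). So the classification covers all graphs $H$.

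The algorithm behind part (i) is Algorithm~\ref{algo}. It solves a linear program in which $x_v$ stands for the deletion of $v$. The variables $y_{v,T}$ describe which small rooted graphs survive at $v$ in many disjoint ways, and $z_{vu}$ describes whether $u$ is one of a few vertices on which the remaining rooted graphs at $v$ depend. The constants $\gamma,\delta,N$ depend only on $\F$ and are fixed in Section~\ref{sec:algo}.

\begin{algorithm}\caption{$\textsc{Hitting-apx}(G,c)$}\label{algo}
\begin{algorithmic}[1]
\REQUIRE a weighted graph $(G,c)$
\ENSURE a hitting set of $G$
\STATE{compute an optimal solution $(x,y,z)$ of the relaxation in Section~\ref{sec:lp}}
\STATE{$A\leftarrow\{v : x_v\geqslant 1/k+\delta\}$}
\STATE{$M\leftarrow$ the set of vertices that lie in a copy in $G-A$}
\STATE{partition $M$ into at most $N$ classes, so that distinct vertices $u,v$ of a class satisfy $z_{vu}<\gamma$ and $|y_{u,T}-y_{v,T}|<\gamma$ for all $T$ \label{step:classes}}
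\STATE{$I\leftarrow$ a class of maximum cost}
\STATE{return $A\cup(M\setminus I)$}
\end{algorithmic}
\end{algorithm}

For large classes of graphs, the criterion can be read off from the blocks of $H$, that is, from its maximal $2$-connected subgraphs and its bridges. Suppose that $H$ has exactly one cut vertex $v_0$, and blocks $B_1,\dots,B_m$. A \emph{petal} at a vertex $w$ of $H$ is a pair $(i,Y)$ such that some embedding of $B_i$ into $H$ as a subgraph maps $v_0$ to $w$ and $V(B_i)\setminus\{v_0\}$ onto $Y$.

\begin{theorem}\label{thm:blocks}
Let $H$ be a connected graph on $k\geqslant 3$ vertices.
\begin{enumerate}[(i)]
\item If $H$ has a bridge, then $p(H)>1/k$.
\item If no block of $H$ is isomorphic to a subgraph of another block, then $p(H)=1/k$.
\item If $H$ has exactly one cut vertex, then $p(H)=1/k$ if and only if any two distinct petals $(i,Y)$ and $(i',Y')$ at the same vertex satisfy $i\neq i'$ and $Y\cap Y'=\varnothing$.
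\end{enumerate}
\end{theorem}

For example, a triangle and a $4$-cycle sharing a vertex give a problem for which the factor $6$ is optimal. For two triangles sharing a vertex, the factor $5$ is not optimal. The point of attachment also matters. The \emph{house} is a $5$-cycle with one chord. If we attach a new triangle to a vertex of the house, then the factor $7$ is optimal if and only if that vertex lies outside the triangle of the house.

Our methods also apply to induced copies, provided that the input graph has no large complete bipartite subgraph. Define $\pind(\F)$ like $p(\F)$, but require in (S2) only that the induced copies are met. Clearly $1/k\leqslant\pind(\F)\leqslant p(\F)$.

\begin{theorem}\label{thm:induced}
For every $s\geqslant k$, Theorem~\ref{thm:main} holds for \textsc{Induced} $\F$-\Hit{} on graphs with no $K_{s,s}$ subgraph, with $\pind(\F)$ in place of $p(\F)$. In part (i), $\eps$ now depends on $s$ as well.
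\end{theorem}

The lower bound in Theorem~\ref{thm:induced} of course persists on general graphs. We do not classify the induced problems on general graphs; see Section~\ref{sec:conclusion}.

Finally, an improvement over $k$ need not be a large one. By Theorem~\ref{thm:blocks}, the trivial factor can be improved for every tree on at least three vertices. Yet the logarithmic factors for stars and paths do not extend to other trees.

\begin{prop}\label{prop:trees}
For infinitely many $k$, there is a tree $H$ on $k$ vertices such that approximating $H$-\Hit{} within $k-2\sqrt{k}-2$ is NP-hard, even with unit costs.
\end{prop}

\subsection{Comparison to previous works}

Guruswami and Lee~\cite{GL} proved that the factor cannot be improved below $k-1$ for $2$-connected $H$ unless $\mathrm{NP}\subseteq\mathrm{BPP}$, and noted that the UGC strengthens their bound. They replace a hard hypergraph by a sparse random one and place a copy of $H$ on each hyperedge. Since $H$ is $2$-connected, almost no other copies arise. We use the same sparsification. For graphs with cut vertices, however, other copies are unavoidable, and the role of a scheme is to hit them at no extra cost.

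On the algorithmic side, Br\"ustle et al.~\cite{BEHKM} improved the factor $k$ when $H$ has a \emph{semi-symmetric} cut vertex, at which one branch embeds into another. Their algorithm is specific to this situation, and its improvement is larger than ours.

Several other known ideas enter the proofs. Replacing a forbidden graph by states that record its rooted pieces goes back to Feder and Vardi~\cite{FV}, in the setting of homomorphisms. Kumar, Manokaran, Tulsiani and Vishnoi~\cite{KMTV} showed that a linear program determines the approximability of strict monotone constraint satisfaction problems, and their rounding groups together variables with nearly equal values. Saving one color class after threshold rounding is due to Hochbaum~\cite{Hochbaum} for graphs and Krivelevich~\cite{Krivelevich} for hypergraphs. Our reduction from unique games is a variant of those of Bansal and Khot~\cite{BK} and Svensson~\cite{Svensson}.

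These results do not apply directly, because a copy is an \emph{injective} image of $H$. Whether two rooted graphs at a vertex combine into a larger one depends on whether they overlap, and a bounded number of states cannot record this. We handle overlaps with the variables $z_{vu}$, and show that they cost only a bounded number of additional classes in Step~\ref{step:classes}.

\subsection{Other related works}

Lund and Yannakakis~\cite{LY} proved APX-hardness for vertex deletion to nontrivial hereditary properties. For hitting set in general $k$-uniform hypergraphs, the factor $k-1-\eps$ is NP-hard for $k\geqslant3$~\cite{DGKR}, and Karthik and Minzer~\cite{KM} recently obtained $k-\eps$ for $k\geqslant4$. Guruswami and Sandeep~\cite{GS} showed that the factor $k-\eps$ remains UGC-hard on linear hypergraphs.

Feedback vertex set in tournaments is another $3$-uniform problem for which the factor $2$ is attainable. The algorithm of Lokshtanov et al.~\cite{LMMPPS} is randomized, and a deterministic one was recently given by Modak and Saurabh~\cite{MS}.

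\subsection{Overview of the proof}

We first show that an optimal scheme can be assumed to use canonical states, called \emph{types}. A type lists the rooted graphs that may survive at a vertex. This makes $p(\F)$ the value of a finite linear program (Section~\ref{sec:types}).

For the algorithm, we assign types to the vertices of an arbitrary graph by keeping only the rooted graphs that occur in many disjoint ways. On a copy of $H$, these types behave as they would in an $H$-tree, unless one vertex of the copy belongs to a bounded exceptional set of another. If a copy lay inside one class of Step~\ref{step:classes}, it would therefore yield a scheme of density close to $1/k$. When $p(\F)>1/k$ this is impossible, so an entire class can be kept (Section~\ref{sec:algo}).

For the lower bound, we write a scheme as a system of permutations and encode it in a reduction from unique games (Section~\ref{sec:hard}). Section~\ref{sec:induced} treats induced copies. Section~\ref{sec:structure} proves Theorem~\ref{thm:blocks} and Proposition~\ref{prop:trees}, and Section~\ref{sec:conclusion} lists open questions.

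\section{Computing the optimal density}\label{sec:types}

Let $\RR$ be the set of connected rooted graphs with at most $k$ vertices, up to root-preserving isomorphism. We write $|R|$ for the order of $R$, and $\bullet$ for the one-vertex graph. The graph $R\vee R'$ is obtained from disjoint copies of $R$ and $R'$ by identifying their roots.

A \emph{type} is a set $T\subseteq\RR$ such that
\begin{enumerate}[({T}1)]
\item no graph in $T$ is a rooted version of a member of $\F$;
\item either $T=\varnothing$ or $\bullet\in T$;
\item if $R,R'\in T$ and $|R\vee R'|\leqslant k$, then $R\vee R'\in T$.
\end{enumerate}
Let $\TT$ be the set of types. The empty type plays the role of $\bot$.

Fix $H\in\F$ with vertex set $[k]$. Let $J$ be a connected subgraph of $H$ with at least two vertices, let $i\in V(J)$, and let $R_j$ be a rooted graph for each $j\in V(J)\setminus\{i\}$. We denote by $J[i;(R_j)]$ the graph obtained from $J$ by identifying the root of each $R_j$ with $j$, rooted at $i$.

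A tuple $(T_1,\dots,T_k)\in\TT^k$ is \emph{closed} (for $H$) if
\[
J[i;(R_j)]\in T_i
\]
whenever $T_i\neq\varnothing$, $R_j\in T_j$ for all $j\in V(J)\setminus\{i\}$, and $J[i;(R_j)]$ has at most $k$ vertices. Notice that a closed tuple stays closed if any of its entries is replaced by $\varnothing$.

\begin{lemma}\label{lem:types}
Every distribution on closed tuples with equal marginals is a scheme for $H$. Conversely, for every scheme for $H$ there is such a distribution with the same density.
\end{lemma}

\begin{proof}
Let $U$ be an $H$-tree with a labeling $\lambda$ by types in which every cell is closed. We claim that every connected subgraph $R$ of $U-\lambda^{-1}(\varnothing)$ with at most $k$ vertices, rooted at any vertex $v$, belongs to $\lambda(v)$. By (T1), this gives (S2).

We use induction on $|R|$. If $|R|=1$, the claim is (T2). If $R-v$ is disconnected, then $R=R'\vee R''$ for two smaller subgraphs rooted at $v$, and (T3) applies.

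Otherwise, all edges of $R$ at $v$ lie in one cell, since $v$ separates the cells containing it. Let $J$ be the part of $R$ in this cell, and let $i$ be the position of $v$. A path between two vertices of a cell stays in the cell, so $J$ is connected. For $j\in V(J)\setminus\{i\}$, let $R_j$ be the part of $R$ that hangs off the cell at $j$. Then $R=J[i;(R_j)]$. Each $R_j$ is smaller than $R$, so it belongs to the type of its root. Since the cell is closed, $R\in\lambda(v)$.

For the converse, take a scheme $\mu$ and discard the states of probability zero. For a state $\sigma$, let $T(\sigma)$ consist of all $R\in\RR$ that occur in some validly labeled $H$-tree, avoiding $\bot$ and rooted at a vertex of state $\sigma$. Then $T(\sigma)$ is empty exactly when $\sigma=\bot$. It satisfies (T2), and it satisfies (T1) by (S2).

Gluing two validly labeled $H$-trees at vertices with the same state gives a validly labeled $H$-tree. This proves (T3). It also shows that $(T(\sigma_1),\dots,T(\sigma_k))$ is closed for every $(\sigma_1,\dots,\sigma_k)$ in the support of $\mu$: take one cell with these labels, and glue to each $j$ an $H$-tree witnessing that $R_j\in T(\sigma_j)$. The image of $\mu$ under $\sigma\mapsto T(\sigma)$ is the required distribution.
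\end{proof}

The distributions on closed tuples with equal marginals form a rational polytope, which contains the point mass on $(\varnothing,\dots,\varnothing)$. Density is a linear function on this polytope. Hence $p(\F)$ is rational and computable, and it is attained by a scheme with rational probabilities. This proves the first assertion of Theorem~\ref{thm:main}.

\section{The algorithm}\label{sec:algo}

\subsection{The relaxation}\label{sec:lp}

Define integers $b_k:=1$ and $b_r:=kb_{r+1}+k+1$ for $2\leqslant r<k$, and let $\Delta:=kb_2|\RR|$. An \emph{embedding} of $H$ is an injective map $\varphi:V(H)\to V(G)$ that sends edges to edges.

The relaxation has the following nonnegative variables: $y_{v,T}$ for each vertex $v$ and type $T$; $z_{vu}$ for each ordered pair of distinct vertices; and a probability distribution $\nu_\varphi$ on $\TT^k$ for each $H\in\F$ of order $k$ and each embedding $\varphi$ of $H$. We write $x_v:=y_{v,\varnothing}$. The objective is to minimize $\sum_v c(v)x_v$ subject to
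\begin{align}
\textstyle\sum_{v\in C}x_v&\geqslant 1 &&\text{for the vertex set $C$ of each copy},\label{lp:cover}\\
\textstyle\sum_T y_{v,T}=1,\qquad \sum_u z_{vu}&\leqslant\Delta &&\text{for each vertex $v$},\label{lp:vertex}\\
\nu_\varphi(T_i=T)&=y_{\varphi(i),T} &&\text{for all $\varphi$, $i$ and $T$},\label{lp:marg}\\
\nu_\varphi(\text{not closed})&\leqslant\textstyle\sum_{i\neq j}z_{\varphi(i)\varphi(j)} &&\text{for all $\varphi$}.\label{lp:closed}
\end{align}
For fixed $\F$, this linear program has polynomial size.

\begin{lemma}\label{lem:valid}
The optimal value of the relaxation is at most $\OPT(G,c)$.
\end{lemma}

\begin{proof}
Let $X$ be a hitting set and $K:=G-X$. We define a type $T(v)$ and a set $Z_v$ for each vertex $v$. If $v\in X$, both are empty.

Let $v\notin X$. A \emph{flower} of $R\in\RR$ at $v$ is a family of copies of $R$ in $K$, all rooted at $v$ and pairwise disjoint apart from $v$. Let $T(v)$ consist of $\bullet$ and of all $R\neq\bullet$ that have a flower at $v$ with $b_{|R|}$ members. For $R\notin T(v)$, choose a maximal flower of $R$ at $v$, and let $Z_{v,R}$ be the set of its vertices other than $v$. Then $|Z_{v,R}|\leqslant kb_{|R|}$, and $Z_{v,R}$ meets every copy of $R$ in $K$ rooted at $v$. Let $Z_v$ be the union of these sets, so that $|Z_v|\leqslant\Delta$.

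The numbers $b_r$ were chosen so that the following holds.
\begin{quote}
$(*)$ Let $R\in T(v)$ and $|R|<r\leqslant k$. If $W\subseteq V(G)\setminus\{v\}$ and $|W|\leqslant kb_r+k$, then $K-W$ contains a copy of $R$ rooted at $v$.
\end{quote}
Indeed, this is clear for $R=\bullet$. Otherwise $b_{|R|}>|W|$, and each vertex of $W$ lies in at most one member of the flower.

We check that $T(v)$ is a type. Condition (T1) holds because $X$ is a hitting set, and (T2) is immediate. For (T3), let $R,R'\in T(v)$ be different from $\bullet$, and suppose that $Q:=R\vee R'$ lies in $\RR\setminus T(v)$. By $(*)$ with $r=|Q|$, there is a copy of $R$ at $v$ avoiding $Z_{v,Q}$. By $(*)$ again, there is a copy of $R'$ at $v$ avoiding $Z_{v,Q}$ and the non-root vertices of the first copy. Their union is a copy of $Q$ that misses $Z_{v,Q}$, a contradiction.

Next, let $\varphi$ be an embedding of $H$ such that $\varphi(j)\notin Z_{\varphi(i)}$ for all $i\neq j$. We claim that $(T(\varphi(1)),\dots,T(\varphi(k)))$ is closed. If not, there is a graph $Q=J[i;(R_j)]\in\RR$ such that $\varphi(i)\notin X$ and $R_j\in T(\varphi(j))$ for all $j\in V(J)\setminus\{i\}$, but $Q\notin T(\varphi(i))$.

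Let $Z:=Z_{\varphi(i),Q}$. The image $\varphi(J)$ lies in $K-Z$. Since $J$ has at least two vertices, every $R_j$ is smaller than $Q$. Using $(*)$, we place the graphs $R_j$ at the vertices $\varphi(j)$ one after another, each avoiding $Z$ and all other vertices used so far. The result is a copy of $Q$ in $K-Z$ rooted at $\varphi(i)$, again a contradiction.

Finally, set $y_{v,T}:=1$ if $T=T(v)$ and $z_{vu}:=1$ if $u\in Z_v$, and set the other $y$- and $z$-variables to zero. Let $\nu_\varphi$ be the point mass on the tuple of types of $\varphi$. By the claim, this is a feasible solution, and its cost is $c(X)$.
\end{proof}

\subsection{Rounding}

Assume that $p:=p(\F)>1/k$, and define
\[
\gamma:=\frac{p-1/k}{2k^2|\TT|},\qquad
N:=\left(\left\lfloor\frac{2\Delta}{\gamma}\right\rfloor+1\right)\left(\left\lfloor\frac1\gamma\right\rfloor+1\right)^{|\TT|},\qquad
\delta:=\frac{\gamma}{N}.
\]
Note that $\delta\leqslant\gamma\leqslant 1/(2k^2)$.

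We first explain how to carry out Step~\ref{step:classes}. Draw an arc from $v$ to $u$ whenever $z_{vu}\geqslant\gamma$. By \eqref{lp:vertex}, all outdegrees are at most $\Delta/\gamma$. Every subgraph of the underlying graph thus has a vertex of degree at most $2\Delta/\gamma$, and we can greedily color it with $\lfloor2\Delta/\gamma\rfloor+1$ colors. Put two vertices of $M$ in the same class if they have the same color and the same vector $(\lfloor y_{v,T}/\gamma\rfloor)_{T\in\TT}$. This gives at most $N$ classes with the required properties.

\begin{lemma}\label{lem:class}
Every copy in $G-A$ has $k$ vertices, and no such copy is contained in a single class.
\end{lemma}

\begin{proof}
Vertices outside $A$ have $x_v<1/k+\gamma$, and $(k-1)(1/k+\gamma)<1$. So the first assertion follows from \eqref{lp:cover}.

Suppose that the image of an embedding $\varphi$ of some $H\in\F$ of order $k$ lies in one class. By \eqref{lp:closed}, the tuples that are not closed have $\nu_\varphi$-probability at most $k^2\gamma$. Replace each of them by $(\varnothing,\dots,\varnothing)$. Let $m_i(T)$ be the probability that the $i$th entry of the resulting random tuple equals $T$. For $T\neq\varnothing$, constraint \eqref{lp:marg} and the definition of the classes give
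\[
m(T):=\min_i m_i(T)\geqslant y_{\varphi(1),T}-(k^2+1)\gamma .
\]

Now modify the random tuple once more: if its $i$th entry is $T\neq\varnothing$, replace that entry by $\varnothing$ with probability $1-m(T)/m_i(T)$. The tuple remains closed. Every entry now equals $T\neq\varnothing$ with probability exactly $m(T)$, so the marginals are equal. By Lemma~\ref{lem:types}, we have obtained a scheme. Its density is
\[
1-\sum_{T\neq\varnothing}m(T)\leqslant x_{\varphi(1)}+|\TT|(k^2+1)\gamma<\frac1k+2k^2|\TT|\gamma=p,
\]
which contradicts the definition of $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
A copy that misses $A$ lies in $M$, and by Lemma~\ref{lem:class} it does not lie in $I$. So Algorithm~\ref{algo} returns a hitting set.

Every $v\in M$ belongs to a copy in $G-A$. By \eqref{lp:cover}, it satisfies $x_v>1-(k-1)(1/k+\delta)>1/k-k\delta$. Since $c(I)\geqslant c(M)/N$, the cost of the output is at most
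\[
c(A)+\Bigl(1-\frac1N\Bigr)c(M)\leqslant
\max\left\{\frac{k}{1+k\delta},\ \frac{k(1-1/N)}{1-k^2\delta}\right\}\sum_v c(v)x_v .
\]
As $k^2\delta\leqslant 1/(2N)$, the maximum is a constant smaller than $k$. Lemma~\ref{lem:valid} completes the proof.
\end{proof}

For completeness, we deal with disconnected graphs.

\begin{prop}\label{prop:disc}
If $H$ is a disconnected graph on $k$ vertices, then $H$-\Hit{} has a polynomial-time $(k-1)$-approximation algorithm.
\end{prop}

\begin{proof}
For a component $H'$ of $H$ and a set $Z$ of fewer than $k$ vertices of $G$, consider the following sets: the vertex sets of the copies of $H'$ in $G-Z$, and the sets $C\setminus Z$, where $C$ is the vertex set of a copy of $H$ that meets $Z$. They all have at most $k-1$ elements, and any set meeting all of them is a hitting set. For each pair $(H',Z)$ such that none of these sets is empty, run the standard $(k-1)$-approximation algorithm. Return the cheapest result.

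Let $X$ be an optimal hitting set. Embed the components of $H$ disjointly into $G-X$, one at a time, until some component $H'$ cannot be embedded. Let $Z$ be the set of vertices used so far. Then $X$ meets all the sets associated with $(H',Z)$, which proves the guarantee.
\end{proof}

\section{Hardness of approximation}\label{sec:hard}

\subsection{Tools}

A \emph{unique game} consists of a regular bipartite graph with sides $P$ and $P'$, and a permutation $\theta_{ab}$ of $[L]$ for each edge $ab$ with $a\in P$ and $b\in P'$. A labeling $\rho:P\cup P'\to[L]$ satisfies $ab$ if $\rho(a)=\theta_{ab}(\rho(b))$. The \emph{value} of the game is the largest fraction of edges satisfied by a labeling. The UGC~\cite{Khot} states that for every $\zeta>0$ there is an $L$ for which it is NP-hard to distinguish value at least $1-\zeta$ from value at most $\zeta$. We may replace $L$ by any multiple of it, by adding to the labels a second coordinate on which all permutations act trivially.

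Let $\Omega$ be a finite set with the uniform measure. For $f:\Omega^L\to\{0,1\}$, let $\Inf_i^d(f)$ be the degree-$d$ influence of coordinate $i$~\cite{MOO}. We only need that these numbers are nonnegative, that $\sum_i\Inf_i^d(f)\leqslant d$, and that permuting the coordinates of $f$ permutes its influences.

For $x\in\Omega^L$ and a sequence $S$ of elements of $[L]$, let $C_{x,S}$ be the set of points that agree with $x$ on all coordinates outside $S$. The following consequence of the ``It Ain't Over Till It's Over'' theorem~\cite{MOO,BK} is stated in this form in~\cite[Section~4]{Svensson}.

\begin{theorem}\label{thm:iaotio}
For all $\eps,\beta>0$ and every $\Omega$, there are $\eta>0$ and integers $r,d$ with the following property. Let $f_1,\dots,f_r:\Omega^L\to\{0,1\}$ satisfy $\E f_j\geqslant\beta$ for all $j$. Suppose that there is no coordinate $i$ with $\Inf_i^d(f_j)>\eta$ for two distinct indices $j$. Then, for independent and uniform $x\in\Omega^L$ and $S\in[L]^{\eps L}$,
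\[
\Pr[\,f_1,\dots,f_r\text{ all vanish on }C_{x,S}\,]\leqslant\beta .
\]
\end{theorem}

\subsection{Encoding permutations}

The next lemma is proved like the results of~\cite{BK,Svensson}, with arbitrary permutations in place of cyclic shifts. Tuples may have repeated entries.

\begin{lemma}\label{lem:ug}
Let $\pi_1,\dots,\pi_k$ be permutations of a finite set $\Omega$ with $|\Omega|\geqslant2$, and let $1/\eps$ be a positive integer. Assuming the UGC, it is NP-hard to distinguish the following cases, given a set $V$ of \emph{nodes} and a set $E\subseteq V^k$ of tuples.
\begin{itemize}
\item[\textsc{Yes}:] All but at most $2\eps|V|$ nodes can be given a label from $\Omega$, with each label used at most $|V|/|\Omega|$ times, so that the following holds. For every $(v_1,\dots,v_k)\in E$ there is an $\omega\in\Omega$ such that each labeled $v_i$ has the label $\pi_i(\omega)$.
\item[\textsc{No}:] Every set of at least $\eps|V|$ nodes contains all entries of some tuple in $E$.
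\end{itemize}
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:iaotio} with $\beta:=\min\{\eps/4,1/k\}$ to obtain $\eta,r,d$. Choose $\zeta\leqslant\eps/r$ with $\zeta<\eps\eta^2/(2r^2d^2)$, and take a unique game for this $\zeta$ in which $\eps L$ is an integer.

The nodes are all sequences $(a,b_1,\dots,b_r,x,S)$, where $a\in P$, the $b_j$ are neighbors of $a$, $x\in\Omega^L$ and $S\in[L]^{\eps L}$. Regard points of $\Omega^L$ as maps from $[L]$ to $\Omega$. The node above \emph{sees} the pairs $(b_j,x'\circ\theta_{ab_j})$ for $j\in[r]$ and $x'\in C_{x,S}$. A tuple $(v_1,\dots,v_k)$ belongs to $E$ if there is a pair $(b,w)\in P'\times\Omega^L$ such that $v_i$ sees $(b,\pi_i\circ w)$ for every $i$. The construction has polynomial size.

Suppose that $\rho$ satisfies a $1-\zeta$ fraction of the edges. If $\rho$ satisfies all edges $ab_j$ and $\rho(a)$ does not occur in $S$, give the node $(a,b_1,\dots,b_r,x,S)$ the label $x_{\rho(a)}$. At most an $r\zeta+\eps\leqslant2\eps$ fraction of the nodes remain unlabeled, and all labels are used equally often. If a labeled node sees $(b,w)$, then its label is $w_{\rho(b)}$. So for a tuple witnessed by $(b,w)$, we can take $\omega:=w_{\rho(b)}$. This is the \textsc{Yes} case.

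Now suppose that some set $I$ of at least $\eps|V|$ nodes contains no tuple. We show that the value of the game exceeds $\zeta$. Define $f_b(w):=1$ if no node of $I$ sees $(b,w)$, and $f_b(w):=0$ otherwise. For all $b$ and $w$, we have $f_b(\pi_i\circ w)=1$ for some $i$. Each map $w\mapsto\pi_i\circ w$ is a bijection, so $\E f_b\geqslant1/k\geqslant\beta$.

For at least an $\eps/2$ fraction of the choices of $(a,b_1,\dots,b_r)$, at least an $\eps/2$ fraction of the pairs $(x,S)$ give a node of $I$. For such a pair, the functions $x'\mapsto f_{b_j}(x'\circ\theta_{ab_j})$ all vanish on $C_{x,S}$. As $\eps/2>\beta$, Theorem~\ref{thm:iaotio} shows that two of these functions have a common coordinate of influence greater than $\eta$.

Let $\Lambda(b):=\{i:\Inf_i^d(f_b)>\eta\}$, so that $|\Lambda(b)|\leqslant d/\eta$. By the previous paragraph and a union bound, two independent random neighbors $b,b'$ of a random $a\in P$ satisfy
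\[
\theta_{ab}(\Lambda(b))\cap\theta_{ab'}(\Lambda(b'))\neq\varnothing
\]
with probability at least $\eps/(2r^2)$. Choose $\rho(b)$ uniformly from $\Lambda(b)$, or arbitrarily if this set is empty. Then let $\rho(a):=\theta_{ab'}(\rho(b'))$ for a random neighbor $b'$ of $a$. In expectation, this satisfies at least an $\eps\eta^2/(2r^2d^2)>\zeta$ fraction of the edges.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(ii)}\label{sec:graph}

Let $\mu$ be a scheme for $H\in\F$ with rational probabilities and density $p=p(\F)$. There are a finite set $\Omega$ with $|\Omega|\geqslant2$ and maps $\sigma_1,\dots,\sigma_k:\Omega\to\Sigma$ such that $(\sigma_1(\omega),\dots,\sigma_k(\omega))$ has distribution $\mu$ for uniform $\omega$. By (S1), each $\sigma_i$ takes every value as often as $\sigma_1$ does. Hence $\sigma_i=\sigma_1\circ\pi_i$ for some permutation $\pi_i$ of $\Omega$. Let $(V,E)$ be an instance from Lemma~\ref{lem:ug} for these permutations and a small $\eps$.

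\subsubsection*{The graph}
Let $q:=\lceil(k+1)(2/\eps)^k\rceil$, and let $n\geqslant2k/\eps$ be an integer to be chosen below. Replace each node by a \emph{cloud} of $n$ vertices. For each tuple $(v_1,\dots,v_k)\in E$, perform $qn$ independent trials. A trial picks one vertex from the cloud of each $v_i$, uniformly and independently. If the $k$ vertices are distinct, they form a \emph{cell}, and we place a copy of $H$ on them, in this order.

A \emph{short cycle} consists of distinct vertices $u_1,\dots,u_\ell$ and distinct cells $e_1,\dots,e_\ell$, with $2\leqslant\ell\leqslant k+2$, such that $e_i$ contains $u_i$ and $u_{i+1}$ (indices modulo $\ell$). Let $Y$ be the set of all vertices $u_i$ of short cycles. The graph $G$ is the union of the copies of $H$ placed above, with the vertices of $Y$ removed. All costs are $1$.

A short cycle of length $\ell$ is specified by $\ell$ trials and two distinct positions in each. It requires $\ell$ independent coincidences, each of probability at most $1/n$. So the expected number of such cycles is at most $(q|E|k^2)^\ell$. This bound does not depend on $n$. Taking $n$ to be a large enough polynomial in the size of the input, we get
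\begin{equation}\label{eq:Y}
|Y|\leqslant\eps n
\end{equation}
with probability at least $0.99$.

Next, fix a tuple of $E$ and, for each $i$, a set of at least $\eps n$ vertices in the cloud of its $i$th entry. A trial produces a cell inside these sets with probability at least $(\eps/2)^k$. By a union bound, the probability that all $qn$ trials fail for some tuple and some choice of sets is at most
\[
|E|\,2^{kn}\,e^{-(k+1)n}\leqslant|E|\,e^{-n}.
\]
This is at most $0.01$ for our choice of $n$. From now on, assume that \eqref{eq:Y} holds and that no such failure occurs.

\subsubsection*{The \textsc{No} case}
Suppose that a set of at least $2\eps|V|n$ vertices of $G$ is not deleted. It has at least $\eps n$ vertices in each of at least $\eps|V|$ clouds. These clouds contain a tuple of $E$, so the set contains a cell, and hence a copy of $H$. Together with \eqref{eq:Y}, this shows that every hitting set has at least $(1-3\eps)|V|n$ vertices.

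\subsubsection*{The \textsc{Yes} case}
If a node has the label $\omega$, give all vertices of its cloud the state $\sigma_1(\omega)$. Let $X$ consist of the vertices of $G$ that have state $\bot$ or no state. Then $|X|\leqslant(p+2\eps)|V|n$. By the \textsc{Yes} condition and the choice of the $\pi_i$, every cell has an associated tuple in the support of $\mu$ that agrees with all the states assigned to its vertices.

Suppose that $G-X$ contains a copy $F$. Choose a cell containing each edge of $F$, and consider the bipartite incidence graph between $V(F)$ and the chosen cells. It is connected because $F$ is. It has no cycle, because $|V(F)|\leqslant k$ and $F$ avoids $Y$.

Take disjoint copies of the chosen cells and identify them only at the vertices of $F$. Since the incidence graph is a tree, the result is an $H$-tree that contains $F$. Label each cell with its associated tuple. These labels agree on shared vertices, as all vertices of $F$ have a state. We obtain a valid labeling in which $F$ avoids $\bot$, contradicting (S2). Hence $X$ is a hitting set.

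The ratio between the optima in the two cases is at least $(1-3\eps)/(p+2\eps)$, which tends to $1/p$ as $\eps\to0$. This completes the proof of Theorem~\ref{thm:main}.\qed

\section{Induced copies in sparse graphs}\label{sec:induced}

\begin{proof}[Proof of Theorem~\ref{thm:induced}]
In this proof all copies and embeddings are induced, and in the definition of a closed tuple $J$ ranges over connected induced subgraphs of $H$. The proof of Lemma~\ref{lem:types} applies without change, since splitting and gluing at cut vertices preserve induced subgraphs. Hence $\pind(\F)$ is rational, computable and attained.

\emph{Hardness.} Use the graph $G$ of Section~\ref{sec:graph}. Two vertices of $G$ lie in at most one common cell. So the cell found in the \textsc{No} case is an induced copy of $H$. In the \textsc{Yes} case, an induced copy $F$ of $G-X$ is also induced in the $H$-tree that we constructed, because every edge of that $H$-tree between vertices of $F$ is an edge of $G$.

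Since there are no short cycles, every $4$-cycle of $G$ lies in one cell. Two $4$-cycles with a common edge lie in the same cell. A $K_{s,s}$ subgraph would thus lie in one cell, which is impossible as $2s>k$.

\emph{Algorithm.} Only the value of $\Delta$ and the proof of Lemma~\ref{lem:valid} have to change. By the K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{KST}, there is an integer $C=C(k,s)$ with the following property. Given at least $C$ disjoint sets of at most $k$ vertices in a graph with no $K_{s,s}$ subgraph, fewer than $C$ vertices have a neighbor in more than a $1/(2k)$ fraction of the sets. Indeed, otherwise we get a bipartite adjacency pattern with at least $C$ vertices on each side and density at least $1/(2k^2)$.

Let $b_k:=1$ and $b_r:=2k(b_{r+1}+C+1)+1$ for $2\leqslant r<k$, and let $\Delta:=(kb_2+C)|\RR|$. Define $T(v)$ and $Z_{v,R}$ as before, using flowers of induced copies. For each $R\in T(v)$ with $2\leqslant|R|<k$, fix a flower with $b_{|R|}$ members. Let $D_{v,R}$ be the set of vertices other than $v$ that are adjacent to a non-root vertex in more than a $1/(2k)$ fraction of these members. Then $|D_{v,R}|<C$. Put $D_{v,\bullet}:=\varnothing$, and add all the sets $D_{v,R}$ to $Z_v$. Statement $(*)$ is replaced by the following.
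\begin{quote}
$(**)$ Let $R\in T(v)$ and $|R|<r\leqslant k$. Let $W,W'\subseteq V(G)\setminus\{v\}$, where $|W|\leqslant k(b_r+C+1)$, $|W'|\leqslant k$ and $W'\cap D_{v,R}=\varnothing$. Then $K-W$ contains an induced copy of $R$ rooted at $v$ whose non-root vertices have no neighbor in $W'$.
\end{quote}
This holds because $W$ rules out fewer than half of the members of the flower, and $W'$ rules out at most half.

The proof of Lemma~\ref{lem:valid} twice assembles a graph $Q$ from at most $k$ smaller rooted pieces: once to verify (T3), and once to verify closedness. In both places, we now choose the pieces one at a time using $(**)$. For $W'$ we take the vertices used so far, other than the root of the current piece. For $W$ we take the union of $W'$, the set $Z_{\cdot,Q}$ to be avoided, and the sets $D_{\cdot,\cdot}$ of all the pieces, again omitting the current root.

The condition $W'\cap D_{v,R}=\varnothing$ holds at every step. The non-root vertices of earlier pieces avoid $D_{v,R}$ by construction, and the vertices of $\varphi(J)$ avoid it by the assumption $\varphi(j)\notin Z_{\varphi(i)}$. The assembled copy of $Q$ is therefore induced, and we reach the same contradictions as before. The rounding is unchanged.
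\end{proof}

\section{Structural results}\label{sec:structure}

In this section $\F=\{H\}$. To show that $p(H)=1/k$, we exhibit a scheme. To show that $p(H)>1/k$, we use the next lemma.

\begin{lemma}\label{lem:exact}
Suppose that $p(H)=1/k$. For every $H$-tree $U$ and every vertex $u$ of $U$, there is a set $X\ni u$ that contains exactly one vertex of every copy of $H$ in $U$.
\end{lemma}

\begin{proof}
Take a scheme $\mu$ of density $1/k$. Label the first cell according to $\mu$. Label each later cell according to $\mu$ conditioned on the state of its attachment vertex. By (S1), every vertex gets the state $\bot$ with probability $1/k$. By (S2), every copy contains at least one such vertex, and the expected number is one. So almost surely every copy contains exactly one. With positive probability, $u$ has the state $\bot$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blocks}]
(i) Let $ab$ be a bridge, and let $A\ni a$ and $B\ni b$ be the vertex sets of its two sides. Since $k\geqslant3$, we may assume that $a$ has a neighbor $a'\in A$. Form an $H$-tree from $H$ by attaching two more cells. The first, with sides $A_1$ and $B_1$, is attached so that $a$ again plays the role of $a$. The second, with sides $A_2$ and $B_2$, is attached so that $a'$ plays the role of $b$.

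If $p(H)=1/k$, let $X\ni a'$ be given by Lemma~\ref{lem:exact}. The set $A_1\cup B_2$ carries a copy of $H$, with bridge $aa'$, and it contains $a'$. So $X$ misses $A_1$, and therefore meets $B_1$. But $A\cup B_1$ also carries a copy of $H$, and it contains two vertices of $X$. This is a contradiction.

(ii) Let $B_1,\dots,B_m$ be the blocks. Choose $u\in V(H)$ uniformly and give it the state $\bot$. Give every other vertex $v$ the index of the block containing the last edge of a path from $v$ to $u$. This block does not depend on the path. For fixed $v$, the state $i$ arises exactly when $u$ is a vertex of $B_i$ other than the one closest to $v$. So $v$ has the state $i$ with probability $(|V(B_i)|-1)/k$, and (S1) holds. Moreover, if $u\notin V(B_i)$, then all vertices of $B_i$ have the same state, and this state is not $i$.

Suppose that a validly labeled $H$-tree contains a copy $H'$ of $H$ avoiding $\bot$. The $i$th block of $H'$ is contained in a block of a cell. By hypothesis, that block is a copy of $B_i$, so the two have the same vertex set. Hence all vertices of the $i$th block of $H'$ have the same state, different from $i$. Since $H'$ is connected, all its vertices have one common state, which differs from every $i\in[m]$. This is impossible, so (S2) holds.

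(iii) Suppose that $p(H)=1/k$, and let $(i,Y)$ and $(i',Y')$ be distinct petals at $w$. Attach to $H$ a second cell $H^\circ$ whose cut vertex is $w$. Let $H^\circ_j$ be the vertex set of $H^\circ$ with the non-root vertices of its $j$th block removed. Both $Y\cup H^\circ_i$ and $Y'\cup H^\circ_{i'}$ carry copies of $H$.

If $i=i'$, choose $u\in Y\setminus Y'$ and take $X\ni u$ from Lemma~\ref{lem:exact}. Then $X$ misses $Y'$, which lies in the first cell together with $u$. It also misses $H^\circ_i$. So it misses the copy on $Y'\cup H^\circ_i$, a contradiction. If $i\neq i'$ and there is a vertex $u\in Y\cap Y'$, take $X\ni u$ again. Now $X$ misses both $H^\circ_i$ and $H^\circ_{i'}$, whose union is $V(H^\circ)$. This is again a contradiction.

Conversely, suppose that the condition on petals holds. Choose $u\in V(H)$ uniformly and give it the state $\bot$. Let $w\neq u$. If $u\in Y$ for a petal $(i,Y)$ at $w$, give $w$ the state $i$; there is at most one such petal. Otherwise, give $w$ a random index $i$ among those for which $w$ has no petal, with probability proportional to $|V(B_i)|-1$. The petals at $w$ are disjoint and have distinct indices, and $\sum_i(|V(B_i)|-1)=k-1$. It follows that this rule is well defined, and that $w$ has the state $i$ with probability $(|V(B_i)|-1)/k$. So (S1) holds.

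Consider a copy $H'$ of $H$ in a validly labeled $H$-tree, and suppose that its cut vertex $w$ has the state $i\neq\bot$. The $i$th block of $H'$ lies in one cell, where it defines a petal $(i,Y)$ at $w$. By construction, $Y$ contains the vertex of that cell labeled $\bot$. So (S2) holds.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:trees}]
Let $m\geqslant1$. The tree $H$ has a root with $m+2$ \emph{ordinary} children and one \emph{special} child. Each ordinary child is adjacent to $m$ leaves, and the special child is adjacent to $m+1$ leaves. Thus $k=(m+2)^2+1$. There are $d:=m(m+2)$ leaves below the ordinary children, and $d=k-2m-5>k-2\sqrt{k}-1$.

Take a $d$-uniform hypergraph on $n$ vertices. For each hyperedge, create $n+1$ copies of $H$ in which these $d$ leaves are the vertices of the hyperedge and all other vertices are new. Call the resulting graph $G$.

In $H$, the edge from the root to the special child joins vertices of degrees $m+3$ and $m+2$. In $G$, the only edges whose ends both have degree at least $m+2$ are the corresponding edges of the created copies. Hence an embedding of $H$ into $G$ maps the root to the root of a created copy, and then it has to use all vertices of that copy.

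So every vertex cover of the hypergraph is a hitting set of $G$. Conversely, a hitting set with at most $n$ vertices misses, for each hyperedge, the new vertices of one of its copies. It therefore contains a vertex cover. The reduction thus preserves approximation ratios, and the factor $d-1-\eps$ is NP-hard for every $\eps>0$ by~\cite{DGKR}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that a single linear program decides whether the trivial factor for a subgraph hitting problem can be improved. Sections~\ref{sec:types}--\ref{sec:hard} apply verbatim to loopless directed graphs, with connectivity understood in the underlying graph. For example, the directed path on $k$ vertices has a scheme of density $1/k$: label its $i$th vertex with $\omega+i$ for a random $\omega\in\mathbb{Z}_k$, and delete the vertices labeled $0$. This is the structure behind Svensson's lower bound~\cite{Svensson}.

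Our first open question concerns induced copies in general graphs, which is the setting of~\cite{ADFH}. By Theorem~\ref{thm:induced} and complementation, the factor $k$ is optimal whenever $H$ or its complement is connected and has $\pind=1/k$. For the remaining graphs $H$, Theorem~\ref{thm:induced} does not decide the matter, because the input may be dense. Is there a decidable criterion in this case too?

Second, the $\eps$ in Theorem~\ref{thm:main}(i) is extremely small, and we have not determined the optimal factor when $p(\F)>1/k$. Is there an absolute constant $\eps_0>0$ such that every problem $H$-\Hit{} either has optimal factor $k$ or admits the factor $k-\eps_0$?

Third, a weighted graph is called \emph{strongly $\alpha$-good} in~\cite{ADFH} if its total cost is positive and at most $\alpha$ times its optimum. The random labeling in the proof of Lemma~\ref{lem:exact} shows that a strongly $\alpha$-good $H$-tree with $\alpha<k$ forces $p(H)>1/k$. Does the converse hold? If so, the subgraphs used by the local ratio technique would certify every case in which the trivial factor can be beaten for a connected graph $H$.

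Finally, it would be good to extend the explicit description in Theorem~\ref{thm:blocks}(iii) to graphs with several cut vertices.

\end{document}
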